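\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Prim}{Prim}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
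\newcommand{\hT}{\widehat{T}}
\newcommand{\tT}{\widetilde{T}}

\begin{document}

\title[Formality and the coefficient field]{Formality and the coefficient field:\\ sharp finiteness conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suciu and Wang proved that, under finiteness assumptions, filtered-formality and $i$-formality do not depend on the coefficient field of characteristic $0$. We determine how much finiteness is needed. For filtered-formality, none is. For $i$-formality of spaces, we find exactly the sets of degrees in which infinite Betti numbers may be allowed. In particular, it suffices that the first $\lceil i/2\rceil$ Betti numbers be finite, or that at most one Betti number be infinite, and both conditions are sharp. For arbitrary spaces and groups, we characterize the classes of fields over which formality can hold. For instance, there is an open subset of $\R^5$ which is formal over $\Q$ and over every $\Q_p$, but whose de Rham algebra is not $1$-formal.
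\end{abstract}

\maketitle

\section{Introduction}
\label{sect:intro}

This paper is about the extent to which the formality properties of spaces, groups, and Lie algebras depend on the ground field. All fields have characteristic $0$, and all spaces are path-connected.

\subsection{Field extensions and formality}

By work of Sullivan \cite{Su}, Neisendorfer and Miller \cite{NM}, and Halperin and Stasheff \cite{HS}, formality of a space with finite Betti numbers is independent of the field. Suciu and Wang \cite[Thms.~1.1 and 1.2]{SW} proved the corresponding statement for filtered-formality of a complete filtered Lie algebra $\g$, provided $\gr(\g)$ is finitely generated in degree $1$. This extends a theorem of Cornulier \cite{Co}, and applies to finitely generated groups. They also proved it for $i$-formality of a space $X$, provided $b_1(X),\dots,b_{i+1}(X)$ are finite. Later, Milivojevi\'c, Stelzig, and Zoller \cite{MSZ} showed that any commutative differential graded algebra (cdga) which becomes formal after extending scalars is formal. Descent theorems for other algebraic structures are due to Emprin \cite{Em1,Em2}.

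These theorems compare an algebra $A$ with $A\otimes K$. For a space of infinite type, changing the coefficients is a different operation, since $H^*(X;K)$ may be larger than $H^*(X;\Q)\otimes K$. Let $A_{PL}(X;K)$ be the cdga of polynomial forms with coefficients in $K$, as in \cite[\S10]{FHT}. It is weakly equivalent to the cochain algebra $C^*(X;K)$ and, when $X$ is a smooth manifold and $K=\R$, to the de Rham algebra. We call $X$ \emph{$i$-formal over $K$} if this cdga is $i$-formal. Here $1\le i\le\infty$, and $\infty$-formal means formal. A group is $1$-formal if its classifying space is.

In \cite{SW} the algebra $A_{PL}(X;\Q)\otimes K$ is used instead. Under the hypotheses made there, the two definitions agree. For that algebra the finiteness hypotheses can simply be deleted, see Corollary \ref{cor:cdga}.

\subsection{Filtered-formality}

The hypothesis on Lie algebras can also be deleted. Given a complete, separated, filtered Lie algebra $\g$ over $K$ and an extension $K\subset L$, set $\g_L=\varprojlim_n(\g/\cF_n\g)\otimes_KL$.

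\begin{theorem}
\label{thm:lie}
A complete, separated, filtered $K$-Lie algebra $\g$ is filtered-formal if and only if $\g_L$ is filtered-formal over $L$. Filtered-formality of an arbitrary group is independent of the field.
\end{theorem}

\subsection{The optimal hypothesis on Betti numbers}

One might expect the same for spaces. This is false: formality can be lost upon \emph{enlarging} the field. Our main result identifies the finiteness that prevents this.

\begin{definition}
\label{def:adm}
Let $1\le i\le\infty$. A set $S$ of positive integers is \emph{$i$-admissible} if
\begin{enumerate}
\item[(a)] there are no $a<c$ in $S$ with $a+c\le i+2$, and
\item[(b)] there is no $a\in S$ with $2a\in S$ and $2a\le i+1$.
\end{enumerate}
\end{definition}

\begin{theorem}
\label{thm:main}
Let $1\le i\le\infty$, and let $S$ be a set of positive integers.
\begin{enumerate}
\item\label{main1} If $S$ is $i$-admissible and $b_j(X)<\infty$ for all $j\notin S$, then $i$-formality of $X$ is independent of the field.
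\item\label{main2} If $S$ is not $i$-admissible, there is a connected open subset $X$ of a Euclidean space, with $b_j(X)<\infty$ for all $j\notin S$, which is formal over $\Q$ but not $i$-formal over $\R$.
\end{enumerate}
\end{theorem}

For finite $i$, the set $\{j: j>\lceil i/2\rceil\}$ is $i$-admissible, and it ceases to be so when any positive integer outside it is added. The $\infty$-admissible sets are those with at most one element. This gives the following special cases.

\begin{corollary}
\label{cor:half}
\leavevmode
\begin{enumerate}
\item If $b_1(X),\dots,b_{\lceil i/2\rceil}(X)$ are finite, then $i$-formality of $X$ is independent of the field. None of these finiteness conditions can be omitted.
\item If at most one Betti number of $X$ is infinite, then formality of $X$ is independent of the field. This fails if infinite Betti numbers are allowed in any two given positive degrees.
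\item If $G$ is a group with $b_1(G)<\infty$ or $b_2(G)<\infty$, then $1$-formality of $G$ is independent of the field.
\end{enumerate}
\end{corollary}

\subsection{The fields over which a space is formal}

With no finiteness at all, the dependence on the field can still be described completely. Let $\cK_i(X)$ be the class of fields over which $X$ is $i$-formal. Call a class $\cK$ of fields \emph{saturated} if
\begin{enumerate}
\item[(F1)] every field which embeds in a finite extension of a member of $\cK$ belongs to $\cK$, and
\item[(F2)] there is an infinite cardinal $\lambda$ such that a field belongs to $\cK$ whenever all its subfields of cardinality at most $\lambda$ do.
\end{enumerate}

\begin{theorem}
\label{thm:classes}
A sequence of classes of fields $\cK_1,\cK_2,\dots$ equals $\cK_1(X),\cK_2(X),\dots$ for some space $X$ if and only if $\cK_1\supseteq\cK_2\supseteq\cdots$ and each $\cK_i$ is saturated. One always has $\cK_\infty(X)=\bigcap_{i<\infty}\cK_i(X)$. Every saturated class is the class of fields over which some group is $1$-formal.
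\end{theorem}

\begin{corollary}
\label{cor:pairs}
Let $K$ and $L$ be fields, and let $1\le i\le\infty$. Every space which is $i$-formal over $K$ is $i$-formal over $L$ if and only if $L$ embeds in a finite extension of $K$. The same holds for $1$-formality of groups.
\end{corollary}

\subsection{Methods and earlier work}

Theorem \ref{thm:lie} is proved in \S\ref{sect:lie}. Its short proof combines the description of Carnot gradings by derivations (see \cite{Co}) with the idea of using a module retraction, taken from \cite{MSZ}.

In \S\S\ref{sect:models}--\ref{sect:obstruction} we express $i$-formality by a linear condition. This is a dual form of the criterion of Kaledin \cite{Ka} and Lunts \cite{Lu}; see also \cite{Em1}. It yields the necessary conditions in Theorem \ref{thm:classes}. One of these, that formality passes to subfields, also follows from \cite[Thm.~B]{MSZ}.

The main new points concern the passage to larger fields. In \S\ref{sect:independence} we prove Theorem \ref{thm:main}\eqref{main1}, by showing that obstructions which are natural in the field depend on only finitely many coordinates at a time. In \S\ref{sect:realization} we realize certain algebraic models by CW-complexes, with no assumption on the fundamental group. The examples which complete the proofs are built in \S\ref{sect:examples}.

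\section{Filtered Lie algebras}
\label{sect:lie}

In this section, each Lie algebra has a complete, separated filtration $\g=\cF_1\g\supset\cF_2\g\supset\cdots$ with $[\cF_r\g,\cF_s\g]\subset\cF_{r+s}\g$. As in \cite{SW}, it is \emph{filtered-formal} if there is a filtered isomorphism $\g\cong\prod_n\gr_n(\g)$ which induces the identity on $\gr(\g)$.

\begin{lemma}
\label{lem:euler}
The Lie algebra $\g$ is filtered-formal if and only if it has a derivation $D$ with $(D-n)(\cF_n\g)\subset\cF_{n+1}\g$ for all $n\ge 1$.
\end{lemma}

\begin{proof}
On $\prod_n\gr_n(\g)$, take multiplication by $n$ on the $n$-th factor. Conversely, given $D$, the operator $(D-1)\cdots(D-r)$ vanishes on $\g/\cF_{r+1}\g$. So $D$ is diagonalizable there, and for $n\le r$ its $n$-eigenspace lies in $\cF_n\g/\cF_{r+1}\g$ and maps isomorphically onto $\gr_n(\g)$. In the limit, $\cF_r\g=\prod_{n\ge r}\g_n$, where $\g_n=\ker(D-n)$. Since $D$ is a derivation, $[\g_r,\g_s]\subset\g_{r+s}$.
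\end{proof}

\begin{prop}
\label{prop:retract}
Let $\iota\colon\h\to\g$ be a morphism of filtered Lie algebras. Suppose there is a filtration-preserving linear map $\rho\colon\g\to\h$ with $\rho\iota=\id$ and $\rho[\iota x,y]=[x,\rho y]$. If $\g$ is filtered-formal, then so is $\h$.
\end{prop}

\begin{proof}
If $D$ is as in Lemma \ref{lem:euler}, then $\rho D\iota$ is a derivation of $\h$, and $\rho D\iota-n=\rho(D-n)\iota$ sends $\cF_n\h$ into $\cF_{n+1}\h$.
\end{proof}

For any group $G$, the Malcev Lie algebra $\fm(G;K)=\Prim\widehat{KG}$ is defined, and $G$ is called filtered-formal over $K$ if $\fm(G;K)$ is.

\begin{proof}[Proof of Theorem \ref{thm:lie}]
A derivation as in Lemma \ref{lem:euler} extends from $\g$ to $\g_L$. Conversely, if $\g_L$ is filtered-formal over $L$, then it is so over $K$. A $K$-linear retraction $L\to K$ induces a map $\rho\colon\g_L\to\g$ to which Proposition \ref{prop:retract} applies.

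By Quillen \cite{Q68}, \cite[App.~A]{Q69}, we have $\gr(\fm(G;K))\cong\gr(G)\otimes K$ for every group $G$. Hence the natural map $\fm(G;\Q)_K\to\fm(G;K)$ is an isomorphism, and the second claim follows from the first.
\end{proof}

\section{Models and partial formality}
\label{sect:models}

We first reduce $i$-formality to formality, and then encode the cochains of a space over all fields in a single rational object.

\subsection{Truncation}

A cdga map is an \emph{$i$-quasi-isomorphism} if it is bijective on $H^{\le i}$ and injective on $H^{i+1}$. Let $A$ be a cdga over $K$ with $H^0(A)=K$, and let $\cM=\bigwedge Z$ be its minimal Sullivan model. Then $\cM(i)=\bigwedge Z^{\le i}$ is the $i$-minimal model, and $A$ is \emph{$i$-formal} if there is an $i$-quasi-isomorphism $\cM(i)\to(H^*(A),0)$. This property is invariant under $i$-quasi-isomorphisms \cite{Ma}, \cite[\S4]{SW}.

For finite $i$, let $\tau\cM$ be the quotient of $\cM$ by the sum of $\cM^{\ge i+2}$ and a complement to the cocycles in $\cM^{i+1}$. Its cohomology is $\tau H=H^*(A)/H^{\ge i+2}(A)$. The next lemma is a version of \cite[Prop.~3.4]{Ma} and of a lemma in \cite[\S4]{SW}, with a proof that does not count dimensions.

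\begin{lemma}
\label{lem:trunc}
The cdga $A$ is $i$-formal if and only if $\tau\cM$ is formal.
\end{lemma}

\begin{proof}
The natural map $\rho\colon\cM(i)\to\tau\cM$ is an $i$-quasi-isomorphism. If $\tau\cM$ is formal, lifting $\rho$ up to homotopy along a zig-zag gives an $i$-quasi-isomorphism $\cM(i)\to\tau H$. The same values on generators define one to $H^*(A)$.

Conversely, suppose $A$ is $i$-formal, so that there is an $i$-quasi-isomorphism $\beta\colon\cM(i)\to\tau H$. Let $B=H^*(\cM(i))/H^{\ge i+2}(\cM(i))$. The map $H(\beta)\colon B\to\tau H$ is injective, and bijective in degrees at most $i$. Hence any graded linear retraction $\pi$ of it is multiplicative. Replacing $\beta$ by $H(\rho)\circ\pi\circ\beta$, we may assume $H(\beta)=H(\rho)$.

Adjoin to $\cM(i)$ closed generators of degree $i+1$, indexed by a basis of a complement to the image of $H^{i+1}(\rho)$. Extend $\beta$ by sending them to those basis elements, and $\rho$ by sending them to representing cocycles. Both maps are now bijective on $H^{\le i+1}$. Next, repeatedly adjoin generators whose differentials represent a basis of the cohomology in degrees at least $i+2$. This does not change $H^{\le i+1}$. Both targets vanish in degrees at least $i+2$, so we may send the new generators to zero. The union of these extensions maps quasi-isomorphically to both $\tau\cM$ and $\tau H$.
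\end{proof}

\begin{corollary}
\label{cor:cdga}
Let $A$ be a cdga over $K$ with $H^0(A)=K$, and let $K\subset L$. Then $A$ is $i$-formal if and only if $A\otimes_KL$ is.
\end{corollary}

\begin{proof}
By \cite[Rem.~3.7]{MSZ}, any cdga over $K$ is formal if its extension to $L$ is; the converse is clear. For finite $i$, apply this to $\tau\cM$.
\end{proof}

\subsection{Coalgebra models}

Let $W=\bigoplus_{j\ge0}W_j$ be a graded $\Q$-vector space, and let $\hT(W)=\prod_{n\geq 0}W^{\otimes n}$, the product being taken in each degree. A \emph{minimal coalgebra} structure on $W$ is a family of maps $d_n\colon W\to W^{\otimes n}$ ($n\ge2$) of degree $-1$ whose sum extends to a continuous derivation $d$ of $\hT(W)$ with $d^2=0$. Each truncation $W_{\le i}$ is again a minimal coalgebra.

For a field $K$, set $V_K=\bigoplus_jV_K^j$, where $V_K^j=\Hom_\Q(W_j,K)$. Tensor powers of $V_K$ are taken over $K$. We write their elementary tensors as words, and pair these with $W^{\otimes n}$ by $\langle v_1\cdots v_n,w_1\cdots w_n\rangle=\prod v_j(w_j)$. This embeds $V_K^{\otimes n}$ in $\Hom_\Q(W^{\otimes n},K)$. The transposes $m_n\colon V_K^{\otimes n}\to V_K$ of the maps $d_n$ define a square-zero coderivation $m$ of $\bigoplus_{n\ge1}V_K^{\otimes n}$. Thus $(V_K,m)$ is a minimal $A_\infty$-algebra, with degrees shifted by one. We say $W$ is \emph{formal over $K$} if $(V_K,m)$ is $A_\infty$-isomorphic to $(V_K,m_2)$.

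For a simplicial set $Y$ with one vertex, let $\Omega Y$ be the cobar construction on its normalized rational chains. This is the tensor algebra on the desuspended reduced chains $s^{-1}\overline{C}_*(Y)$. A \emph{model} for $Y$ is a minimal coalgebra $W$ with a map of augmented dg algebras $\theta\colon\Omega Y\to\hT(W)$ whose linear part $s^{-1}\overline{C}_*(Y)\to W$ is a quasi-isomorphism. Models exist by homotopy transfer \cite{Gu}, \cite[\S9.4]{LV}; since the target is completed, the transfer formulas need no connectivity assumption. A model for a space $X$ is a model for some such $Y$ weakly equivalent to $X$. Then $W_j\cong H_{j+1}(X;\Q)$, and for every $K$ the transpose of $\theta$ is an $A_\infty$-quasi-isomorphism from $V_K$ to the reduced cochain algebra of $Y$ over $K$.

\begin{prop}
\label{prop:model}
Let $W$ be a model for $X$, and let $1\le i\le\infty$. Then $X$ is $i$-formal over $K$ if and only if $W_{\le i}$ is formal over $K$.
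\end{prop}

\begin{proof}
We use three results, none of which has a finiteness hypothesis. The algebras $A_{PL}(X;K)$ and $C^*(X;K)$ are naturally weakly equivalent \cite[Cor.~10.10]{FHT}. A cdga is formal if and only if it is formal as an associative dg algebra \cite[Thm.~1.3]{Sa}. The latter holds if and only if its minimal $A_\infty$-model is isomorphic to its cohomology algebra \cite[Thm.~11.4.9]{LV}. We apply these to augmentation ideals. They settle the case $i=\infty$.

For finite $i$, let $\cM$ be the minimal model of $A_{PL}(X;K)$. We obtain an $A_\infty$-morphism from $V_K$ to the minimal $A_\infty$-model of the augmentation ideal of $\tau\cM$. The target is concentrated in shifted degrees $0,\dots,i$, so this morphism factors through the quotient $V_K^{\le i}$. The induced morphism has bijective linear part, and hence is an isomorphism. Now apply Lemma \ref{lem:trunc}.
\end{proof}

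\section{A linear obstruction to formality}
\label{sect:obstruction}

Fix a minimal coalgebra $W$ and a field $K$, and write $V=V_K$. The usual obstructions to formality are Hochschild cochains, which are not functorial in $K$. We therefore work with a predual, which is.

\subsection{Chains and cycles}

For $k=0,1$, let $\fc^k$ be the space of coderivations of degree $k$ with no component of arity one, and set
\[
C_k(K)=\bigoplus_{n\ge2}\,\bigoplus_{t\ge0}W_{t+k}\otimes_\Q(V^{\otimes n})^t .
\]
We call $n$ the \emph{length}. The space $\fc^k=\prod_{n\ge2}\Hom^k_K(V^{\otimes n},V)$ is the $K$-dual of $C_k(K)$. The map $[m,-]\colon\fc^0\to\fc^1$ is the transpose of $\delta\colon C_1(K)\to C_0(K)$, where
\begin{equation}
\label{eq:delta}
\delta(w\otimes v_1\cdots v_n)=\sum_{\substack{0\le j<l\le n\\ (j,l)\ne(0,n)}}w_{j,l}\otimes v_{j+1}\cdots v_l\;-\;w\otimes m(v_1\cdots v_n).
\end{equation}
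Here $w_{j,l}\in W\otimes K$ is obtained from $d_{n-l+j+1}(w)$ by evaluating $v_1,\dots,v_j$ on the first $j$ factors and $v_{l+1},\dots,v_n$ on the last $n-l$ factors. Terms of length one are discarded. We write $\delta_2$ for the part of $\delta$ coming from $d_2$; it lowers length by one, and the remaining terms lower it by more. Elements of $\ker\delta$ will be called \emph{cycles}. Finally, set
\[
\kappa=\kappa(m)=\sum_{n\ge3}(n-2)\,m_n\in\fc^1=C_1(K)^*.
\]

An \emph{isotopy} is an automorphism of the coalgebra $\bigoplus_{n\geq 1} V^{\otimes n}$ with linear part the identity. Isotopies act on coderivations by conjugation, and $W$ is formal over $K$ exactly when $m$ is isotopic to $m_2$. We include a proof of the form of Kaledin's criterion that we need.

\begin{lemma}
\label{lem:kaledin}
For $N\ge2$, the following are equivalent.
\begin{enumerate}
\item\label{k1} $m$ is isotopic to a structure $m'$ with $m'_n=0$ for $3\le n\le N$.
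\item\label{k2} $\kappa$ vanishes on all cycles of length at most $N$.
\end{enumerate}
Moreover, $W$ is formal over $K$ if and only if $\kappa$ vanishes on all cycles, that is, if and only if $\kappa=[m,D]$ for some $D\in\fc^0$.
\end{lemma}

\begin{proof}
By linear algebra, \eqref{k2} says that $\kappa$ agrees with some $[m,D]$, $D\in\fc^0$, in arities at most $N$. Let $\cE$ be the coderivation which multiplies $V^{\otimes n}$ by $n$. Then $\kappa(m)=[m,\cE]-m$. If $F$ is an isotopy and $m'=\Ad_Fm$, then $\Ad_F\cE-\cE\in\fc^0$ and
\[
\Ad_F\kappa(m)=\kappa(m')+[m',\Ad_F\cE-\cE].
\]
Thus \eqref{k2} is invariant under isotopies, and so \eqref{k1} implies \eqref{k2}.

We prove the converse by induction on $N$, the case $N=2$ being trivial. We may assume $m_n=0$ for $3\le n<N$. In arity $N$, the equation $\kappa=[m,D]$ reads $(N-2)m_N=[m_2,D_{N-1}]$. Conjugation by $\exp(D_{N-1}/(N-2))$ removes $m_N$ and preserves the lower terms. If \eqref{k2} holds for all $N$, the composite of these isotopies converges arity by arity, and takes $m$ to $m_2$.
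\end{proof}

\begin{lemma}
\label{lem:extend}
Let $N\ge3$, and suppose $\kappa$ vanishes on all cycles of length less than $N$. If $y\in C_1(K)$ is homogeneous of length $N$ and $\delta_2y=0$, then there is a cycle of the form $y+y'$, with $y'$ of length less than $N$.
\end{lemma}

\begin{proof}
By duality, it is enough to show that $\langle[m,D],y\rangle=0$ whenever $D\in\fc^0$ and $[m,D]$ vanishes in arities less than $N$. Choose an isotopy $F$ such that $m'=\Ad_Fm$ has $m'_n=0$ for $3\le n<N$, and let $D'=\Ad_FD\in\fc^0$. Then $[m,D]$ has the same component of arity $N$ as $\Ad_F[m,D]=[m',D']$. This component is $[m_2,D'_{N-1}]$, and its value on $y$ is $\langle D'_{N-1},\delta_2y\rangle=0$.
\end{proof}

\subsection{Change of field}

A field homomorphism $\sigma\colon K\to L$ induces an injection $V_K\otimes_KL\to V_L$, and hence injections
\begin{equation}
\label{eq:basechange}
C_k(K)\otimes_KL\longrightarrow C_k(L).
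\end{equation}
These are compatible with $\delta$, $\delta_2$, and $\kappa$. They are bijective if $L$ is finite over $K$, or if each $W_j$ is finite-dimensional.

\begin{prop}
\label{prop:necessary}
For every space $X$ and $1\le i\le\infty$, the class $\cK_i(X)$ is saturated. Moreover, $\cK_1(X)\supseteq\cK_2(X)\supseteq\cdots$, and the intersection of these classes is $\cK_\infty(X)$.
\end{prop}

\begin{proof}
Let $W$ be a model for $X$. By Proposition \ref{prop:model} and Lemma \ref{lem:kaledin}, $K\notin\cK_i(X)$ if and only if there is a cycle $z$ for $W_{\le i}$ over $K$ with $\kappa(z)\ne0$. Property (F1) therefore follows from \eqref{eq:basechange}. A cycle involves finitely many elements of $V_K$, and so it comes from a subfield of cardinality at most $\aleph_0+\dim W$. This proves (F2). Lastly, the complexes $C_1(K)\to C_0(K)$ of the truncations $W_{\le i}$ form an increasing sequence whose union is the complex of $W$.
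\end{proof}

\section{Independence of the field}
\label{sect:independence}

In general \eqref{eq:basechange} is far from surjective, and a larger field has new cycles. In this section we show that, for admissible $S$, these give no new obstructions.

\subsection{Natural multilinear forms}

\begin{lemma}
\label{lem:natural}
Let $M_1,\dots,M_r$ be $\Q$-vector spaces. Suppose that for every field $L$ we are given an $L$-multilinear map
\[
f_L\colon\Hom_\Q(M_1,L)\times\cdots\times\Hom_\Q(M_r,L)\to L,
\]
compatibly with all field homomorphisms. If $f_\Q=0$, then $f_L=0$ for all $L$.
\end{lemma}

\begin{proof}
Fix $L$ and $\alpha_j\in\Hom(M_j,L)$. Let $B$ be a basis of $M_1$, let $L'=L(t_e:e\in B)$ be a field of rational functions, and define $\tau\in\Hom(M_1,L')$ by $\tau(e)=t_e$. The element $h=f_{L'}(\tau,\alpha_2,\dots,\alpha_r)$ involves only the variables indexed by some finite set $B_0\subset B$.

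Suppose $\alpha\in\Hom(M_1,L)$ vanishes on $B_0$. The $L$-automorphism $t_e\mapsto t_e+\alpha(e)$ of $L'$ fixes $h$ and takes $\tau$ to $\tau+\alpha$. By naturality and additivity, $f_L(\alpha,\alpha_2,\dots,\alpha_r)=0$. Therefore
\[
f_L(\alpha_1,\dots,\alpha_r)=\sum_{e\in B_0}\alpha_1(e)\,f_L(e^*,\alpha_2,\dots,\alpha_r),
\]
where the coordinate functionals $e^*$ take values in $\Q$. Treating the other variables in turn, we express $f_L(\alpha_1,\dots,\alpha_r)$ as an $L$-linear combination of values of $f_\Q$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}, part (\ref{main1})}

By Proposition \ref{prop:necessary}, we may assume that $i$ is finite, and we need only show that $i$-formality over $\Q$ implies $i$-formality over every field. Let $W=W_{\le i}$ be a truncated model for $X$, formal over $\Q$, and let $J=\{j:\dim W_j=\infty\}$. If $J$ is empty, then \eqref{eq:basechange} is bijective and we are done. Otherwise, let $s=\min J$. Admissibility gives
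\begin{equation}
\label{eq:J}
s+j>i\ \text{ for all } j\in J\setminus\{s\},\qquad\text{and}\qquad 2s+1\notin J.
\end{equation}
We show by induction on $N$ that $\kappa$ vanishes on cycles of length at most $N$, over all fields simultaneously. This is clear for $N=2$, so let $N\ge3$.

\smallskip
\emph{Step 1: a natural obstruction.}
Let $Z(L)$ be the space of chains $y\in C_1(L)$ which are homogeneous of length $N$ and satisfy $\delta_2y=0$. By induction and Lemma \ref{lem:extend}, each such $y$ extends to a cycle $y+y'$. Set $o_L(y)=\kappa(y+y')$. By induction again, this is independent of $y'$. Hence $o_L\colon Z(L)\to L$ is linear and compatible with field homomorphisms. Furthermore, $o_\Q=0$. The length $N$ component of a cycle of length at most $N$ lies in $Z(L)$, so it suffices to prove that all $o_L$ vanish. Fix a field $K$ and $y\in Z(K)$.

\smallskip
\emph{Step 2: splitting the chain $y$.}
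Choose a finite-dimensional graded subspace $W''\subset W$ with $y\in W''\otimes V_K^{\otimes N}$. The restriction of $d_2$ to $W_s$ has finite rank, since $W_{<s}$ is finite-dimensional. We may thus write $W_s=U\oplus U'$, with $U$ finite-dimensional and large enough that, for $W'=U\oplus\bigoplus_{j\ne s}W_j$,
\begin{equation}
\label{eq:U}
d_2(U')=0,\qquad d_2\Big(W''+\sum_{j\notin J}W_j\Big)\subset W'\otimes W'.
\end{equation}
For every $L$ we have $V_L=\Hom(W',L)\oplus\Hom(U',L)$. Call a letter \emph{ordinary} if it lies in the first summand, and \emph{special} if it lies in the second. Let $C^{(r)}(L)\subset C_1(L)$ be spanned by the chains $w\otimes v_1\cdots v_N$ with $w\in W''$, with $r$ special letters, and with $N-r$ ordinary letters. These words have degree at most $i-1$. Write $y=\sum_ry_r$ accordingly.

Since $d_2(U')=0$, all values of $m_2$ are ordinary. So $\delta_2$ never increases the number of special letters. We claim that, on $C^{(r)}(L)$ with $r\ge2$, every term of $\delta_2$ which uses up a special letter is zero. For the terms in the first sum of \eqref{eq:delta}, this follows from $d_2(W'')\subset W'\otimes W'$. For the others, consider the product of a special letter with a neighbor, and let $j>s$ be its degree. If the neighbor is special, then $j=2s+1$. If it is ordinary, there is another special letter in the word, so $j+s\le i$. In both cases $j\notin J$ by \eqref{eq:J}, and the product is zero by \eqref{eq:U}. This proves the claim.

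It follows that $y_0+y_1$ lies in $Z(K)$, and so does each $y_r$ with $r\ge2$.

\smallskip
\emph{Step 3: at least two special letters.}
Let $r\ge2$. An ordinary letter occurring in $C^{(r)}(L)$ has degree $j$ with $j+s\le i$, so $W'_j$ is finite-dimensional by \eqref{eq:J}. Hence
\[
C^{(r)}(L)=Q_r\otimes_\Q\Hom(U',L)^{\otimes r},
\]
where $Q_r$ is a $\Q$-vector space which records $w$, the ordinary letters, and the positions of the special ones. By the claim in Step 2, $\delta_2$ acts on this space as $\partial\otimes\id$, for a $\Q$-linear map $\partial$ on $Q_r$ which does not depend on $L$. Thus $y_r\in\ker\partial\otimes\Hom(U',K)^{\otimes r}$. For each $q\in\ker\partial$, Lemma \ref{lem:natural} applies to the forms
\[
(\alpha_1,\dots,\alpha_r)\longmapsto o_L(q\otimes\alpha_1\otimes\cdots\otimes\alpha_r).
\]
We conclude that $o_K(y_r)=0$.

\smallskip
\emph{Step 4: at most one special letter.}
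The space $C^{(0)}(L)\oplus C^{(1)}(L)$ is a finite direct sum of spaces
\[
W''_{t+1}\otimes_\Q\Hom(M_1,L)\otimes_L\cdots\otimes_L\Hom(M_N,L),
\]
where each $M_k$ is either $U'$ or some $W'_j$, and $U'$ occurs at most once. At most one $M_k$ is infinite-dimensional. Indeed, two such factors would have degrees in $J$, not both equal to $s$, and by \eqref{eq:J} their sum would exceed $i$. Consequently $C^{(0)}(L)\oplus C^{(1)}(L)=\Hom_\Q(M,L)$, naturally in $L$, for some $\Q$-vector space $M$.

Embed $W\otimes V_L^{\otimes(N-1)}$ in $\Hom_\Q(W^{\otimes(N-1)},W\otimes L)$, and take coordinates with respect to a homogeneous basis of $W$. By \eqref{eq:delta}, for $x\in\Hom(M,L)$ each coordinate of $\delta_2x$ is the value of $x$ at a fixed element of $M$, independent of $x$ and $L$. If $M_0$ is the span of these elements, then $Z(L)\cap\Hom(M,L)=\Hom(M/M_0,L)$. Lemma \ref{lem:natural}, in one variable, shows that $o_K(y_0+y_1)=0$.

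Therefore $o_K(y)=0$, which completes the induction. The theorem now follows from Lemma \ref{lem:kaledin} and Proposition \ref{prop:model}. \qed

\section{Realization of models}
\label{sect:realization}

Our examples will be given by Lie polynomials. In the presence of a fundamental group, the corresponding commutators and Whitehead products carry unwanted terms of higher order. We remove these by adding an acyclic system of cells. The idea comes from the description of homology localization by infinite systems of equations \cite{FOS}.

\begin{prop}
\label{prop:realize}
Let $W=P\oplus R$ be a minimal coalgebra with $R_0=0$, such that $d(P)=0$ and $d(R)$ consists of graded Lie polynomials in $P$. Then $W$ is a model for a connected CW-complex $X$. If $W=W_{\le n}$, we may take $\dim X\le n+1$. If $W$ has countable dimension, we may also take $X$ countable.
\end{prop}

\begin{proof}
For homogeneous elements $x,y$ without constant term in a completed tensor algebra, define
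\[
\{x,y\}=\begin{cases}
\log(e^xe^ye^{-x}e^{-y}) & \text{if } |x|=|y|=0,\\
e^xye^{-x}-y & \text{if } |x|=0<|y|,\\
x-e^yxe^{-y} & \text{if } |y|=0<|x|,\\
[x,y] & \text{if } |x|,|y|>0.
\end{cases}
\]
If $|x|=|y|$, let $x*y$ be $\log(e^xe^y)$ in degree $0$, and $x+y$ in positive degrees. Thus $\{x,y\}$ and $x*y$ are Lie series, with leading terms $[x,y]$ and $x+y$.

\smallskip
\emph{Step 1: wedges of spheres.}
Let $H$ be a non-negatively graded $\Q$-vector space with a homogeneous basis, and let $Z$ be the wedge of spheres $S^{|g|+1}$, one for each basis element $g$. Let $Y$ be the simplicial set of singular simplices of $Z$ with all vertices at the base point. It contains $Y_0=\bigvee_g\Delta^{|g|+1}/\partial\Delta^{|g|+1}$, and $\Omega Y_0=(T(H),0)$. Since $Y_0\subset Y$ is a homology equivalence, restriction to $\Omega Y_0$ identifies any model of $Y$ with $(\hT(H),0)$. After composing with an automorphism of $\hT(H)$, we get a model $\theta\colon\Omega Y\to(\hT(H),0)$ with $\theta(g)=g$ if $|g|>0$, and $\theta(g)=e^g-1$ if $|g|=0$.

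By Adams' theorem, as extended to all path-connected spaces by Rivera and Zeinalian \cite{RZ}, $H_*(\Omega Y)$ is naturally the Pontryagin algebra of the loop space of $Z$. An element $f\in\pi_{k+1}(Z)$ is represented by a simplex with constant boundary, which is a cycle $[f]\in\Omega Y$. With the signs of the generators suitably normalized, the Hurewicz image of the adjoint of $f$ is the class of $[f]$ if $k>0$, and of $1+[f]$ if $k=0$. Set $h(f)=\theta[f]$ in the first case and $h(f)=\log(1+\theta[f])$ in the second.

The Hurewicz map is multiplicative on $\pi_1(Z)$ and additive on the higher groups. It takes the action of $\pi_1(Z)$ to conjugation, and Whitehead products of higher classes to graded commutators, up to sign \cite{Sam}. Hence the image of $h$ contains the basis of $H$, and is closed under negation, $*$, and $\{\,,\}$.

\smallskip
\emph{Step 2: attaching cells.}
Given a family of classes $f\in\pi_{k+1}(Z)$, attach to $Y$ a $(k+2)$-simplex for each, with $0$-th face representing $f$ and all other faces constant. The resulting simplicial set $Y'$ is weakly equivalent to $Z$ with cells attached along these classes. The algebra $\Omega Y'$ is obtained from $\Omega Y$ by freely adjoining generators with differentials $[f]$.

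Let $H'$ have a basis element $c_f$ of degree $k+1$ for each $f$, and give $\hT(H\oplus H')$ the differential with $d(H)=0$ and $dc_f=h(f)$. Extend $\theta$ by sending the new generator to $c_f$ if $k>0$, and to $c_f\sum_{j\ge0}h(f)^j/(j+1)!$ if $k=0$. This is a map of dg algebras $\Omega Y'\to\hT(H\oplus H')$. By the five lemma, its linear part is a quasi-isomorphism, where $H\oplus H'$ carries the linear part of $d$.

\smallskip
\emph{Step 3: an equation for each Lie series.}
Fix homogeneous bases of $P$ and $R$. Let $\ell$ be a Lie series of degree $k$ in finitely many basis elements $g_1,\dots,g_p$ of $P$. Choose an integer $q\geq1$ such that the linear part of $q\ell$ is $\sum n_jg_j$, with all $n_j$ integers. We claim there are Lie series $\ell_j$ in the same variables, of degree $k-|g_j|$, with
\begin{equation}
\label{eq:ell}
q\ell=(n_1g_1)*\cdots*(n_pg_p)*\{g_1,\ell_1\}*\cdots*\{g_p,\ell_p\}.
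\end{equation}
(We omit $n_jg_j$ if $|g_j|\ne k$, and $\{g_j,\ell_j\}$ if $|g_j|>k$.) With all $\ell_j=0$, the equation holds in length one. Adding to $\ell_j$ a Lie polynomial $\epsilon_j$ of length $l$ changes the right side by $[g_j,\epsilon_j]$, plus terms of length greater than $l+1$. Every Lie polynomial of length $l+1$ has the form $\sum_j[g_j,\epsilon_j]$. The claim follows by successive approximation.

\smallskip
\emph{Step 4: the complex.}
Start with the series $dr$, for $r$ in the basis of $R$. Choose an equation \eqref{eq:ell} for each, add the series $\ell_j$ to the collection, and repeat indefinitely. This yields a family $\Lambda$ of Lie series, each with a specified degree. Let $H$ be the direct sum of $P$ and a space with basis $\{g_\ell\}_{\ell\in\Lambda}$, where $|g_\ell|=|\ell|$. By Steps 1 and 2, we can attach to $Z$ cells $r$ and $c_\ell$ with
\begin{align*}
dr&=g_{\ell}\quad\text{for the series $\ell$ prescribed as $dr$ in $W$},\\
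dc_\ell&=(-qg_\ell)*(n_1g_1)*\cdots*(n_pg_p)*\{g_1,g_{\ell_1}\}*\cdots*\{g_p,g_{\ell_p}\}.
\end{align*}
Let $X$ be the resulting complex. Define a continuous algebra map $\hT(H\oplus H')\to\hT(W)$ by $g_\ell\mapsto\ell$, $c_\ell\mapsto0$, and the identity on $P$ and $R$. By \eqref{eq:ell}, it commutes with the differentials. Its linear part is surjective. The kernel of the linear part has a basis consisting of the elements $c_\ell$ and their linear differentials $-qg_\ell+\sum n_jg_j$, so it is acyclic. Hence $W$ is a model for $X$.

If $W=W_{\le n}$, all members of $\Lambda$ have degree at most $n-1$, so $\dim X\le n+1$. If $W$ has countable dimension, then $\Lambda$ is countable.
\end{proof}

\begin{remark}
\label{rem:open}
A countable CW-complex of dimension $n$ is homotopy equivalent to a locally finite polyhedron of dimension at most $n$ \cite[Thm.~13]{Wh}. Embedding this as a closed subpolyhedron of $\R^{2n+1}$ and taking an open regular neighborhood, we get a homotopy equivalent open subset of $\R^{2n+1}$.
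\end{remark}

\section{Dependence on the field}
\label{sect:examples}

We now construct two families of minimal coalgebras, one for each condition in Definition \ref{def:adm}, and finish the proofs of the theorems.

\subsection{Forms of finite rank}

Let $E$ and $K$ be fields, and put $E^\vee=\Hom_\Q(E,K)$. We regard $E^\vee\otimes_KE^\vee$ as the space of $\Q$-bilinear forms $E\times E\to K$ \emph{of finite rank}. Both families rest on the following fact, familiar from the theory of the finite dual of an algebra \cite[Ch.~VI]{Sw}.

\begin{lemma}
\label{lem:rank}
Suppose $E$ does not embed in a finite extension of $K$. If a form $\varphi$ of finite rank satisfies $\varphi(ee',f)=\varphi(e,e'f)$ for all $e,e',f\in E$, then $\varphi=0$.
\end{lemma}

\begin{proof}
Extend $\varphi$ to a $K$-bilinear form on $E\otimes_\Q K$. Its left radical is an ideal of finite codimension. If this ideal were proper, the residue field of a maximal ideal containing it would be a finite extension of $K$ containing a copy of $E$.
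\end{proof}

In our examples $d=d_2+d_3$, and we verify formality as follows. Let $\tT=\prod_{n\geq 0}(V_K^{\otimes n})^*$ be the graded dual of the tensor coalgebra. It is a dg algebra, whose differential $d$ is the transpose of $m$, and it contains $(T(W),d)$. An element $D\in\fc^0$ is the same as a $\Q$-linear map $W\to\tT$ of degree $0$ with values in lengths at least two. Extend it to a derivation $T(W)\to\tT$. The equation $\kappa=[m,D]$ of Lemma \ref{lem:kaledin} then becomes
\begin{equation}
\label{eq:D}
Dd-dD=d_3\quad\text{on } W.
\end{equation}

In both families, $W$ contains two copies $\{u_e\}$ and $\{v_e\}$ of the $\Q$-vector space $E$, placed in some degree $s$. We define $\Phi\colon E\otimes_\Q E\to T(W)$ by $\Phi(e\otimes f)=[u_e,v_f]$.

\subsection{The first family}

Let $E$ be a field, $s\ge0$, and $n\ge2s+1$. Let $I$ be the kernel of the multiplication map $E\otimes_\Q E\to E$. Define $W(E,s,n)=P\oplus R$ as follows. The space $P$ consists of the two copies of $E$ and a generator $z$ of degree $n-2s-1$. The space $R$ consists of a copy $\{r_\iota\}$ of $I$ in degree $2s+1$ and a generator $w$ of degree $n$. Set $d(P)=0$ and
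\[
dr_\iota=\Phi(\iota),\qquad dw=[[u_1,v_1],z].
\]

\begin{prop}
\label{prop:first}
The coalgebra $W(E,s,n)$ is formal over $K$ if and only if $E$ does not embed in a finite extension of $K$.
\end{prop}

\begin{proof}
Suppose there is no such embedding. By Lemma \ref{lem:rank}, the restriction map $E^\vee\otimes_KE^\vee\to\Hom_\Q(I,K)$ is injective. So there is a $K$-linear functional $\mu$ on $\Hom_\Q(I,K)$ with $\mu(\varphi|_I)=\varphi(1,1)$ for all $\varphi$ of finite rank. Extend $\mu$ by zero on the other summands of $V_K$, and view it in $\tT$. For $x\in V_K^{\otimes2}$, the form $\langle x,\Phi(-)\rangle$ has finite rank, so $\mu(m_2x)=\langle x,[u_1,v_1]\rangle$. Also, $\mu\circ m_3=0$. Thus $d\mu=[u_1,v_1]$. Equation \eqref{eq:D} is solved by $Dw=-[\mu,z]$, with $D=0$ on the other generators.

Now suppose there is such an embedding. Since \eqref{eq:basechange} is bijective for finite extensions, we may assume $E\subset K$. Define $\alpha,\beta,\gamma\in V_K$ by $\alpha(u_e)=e$, $\beta(v_e)=e$, and $\gamma(z)=1$, each being zero on the other generators. Then $m_2(\alpha\beta)=0$, by the definition of $I$. Moreover, $m_2(\beta\gamma)=0$ and $d_2w=0$. Hence $w\otimes\alpha\beta\gamma$ is a cycle, and $\kappa$ takes the value $1$ on it.
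\end{proof}

\begin{example}
\label{ex:padic}
Take $E=\overline{\Q}$, $s=0$, and $n=1$. Proposition \ref{prop:realize} gives a countable $2$-complex with this model, and Remark \ref{rem:open} turns it into an open subset $X\subset\R^5$. The field $\overline{\Q}$ embeds in $\C$. It embeds in no finite extension of $\Q_p$, since $p$ cannot have roots of all orders there. So $X$ is formal over $\Q$ and over every $\Q_p$, while its de Rham algebra is not $1$-formal. The countable group $\pi_1(X)$ is $1$-formal over $\Q$, but not over $\R$.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:classes}]
Proposition \ref{prop:necessary} gives the necessary conditions and the formula for $\cK_\infty(X)$. Conversely, let $\cK_1\supseteq\cK_2\supseteq\cdots$ be saturated, and let $\lambda_n$ be a cardinal as in (F2) for $\cK_n$. Let $W$ be the direct sum of the coalgebras $W(E,0,n)$, where $n\ge1$ and $E$ runs through representatives of the isomorphism classes of fields of cardinality at most $\lambda_n$ outside $\cK_n$. Let $X$ realize $W$.

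Suppose $K\in\cK_i$. Consider a summand with $n\le i$. Then $K\in\cK_n$, so by (F1) the field $E$ does not embed in a finite extension of $K$. Thus \eqref{eq:D} has a solution on this summand. On the truncation of a summand with $n>i$ we have $d_3=0$, and $D=0$ is a solution. The dg algebra $\tT$ of each summand maps to that of the sum, so these solutions together solve \eqref{eq:D} for $W_{\le i}$. Hence $X$ is $i$-formal over $K$.

Suppose $K\notin\cK_i$. By (F2), $K$ contains a copy of one of the fields $E$ used for $n=i$. The chain $w\otimes\alpha\beta\gamma$ of that summand is a cycle for $W_{\le i}$ on which $\kappa\ne0$. Hence $X$ is not $i$-formal over $K$.

For groups, use only the summands with $n=1$, and let $G=\pi_1(X)$. The classifying map $X\to K(G,1)$ induces a $1$-quasi-isomorphism over every field, so $G$ is $1$-formal over exactly the fields in $\cK_1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:pairs}]
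One implication is (F1). If $L$ does not embed in a finite extension of $K$, a space with model $W(L,0,1)$ is formal over $K$ and is not $1$-formal over $L$. Its fundamental group serves for the last assertion.
\end{proof}

\subsection{The second family}

Let $1\le a<c$, let $s=a-1$, and let $E=\Q(t)$. Define $W(a,c)=P\oplus R$ as follows. The space $P$ consists of the two copies of $E$, generators $x_1,x_2$ of degree $c-a-1$, and generators $y_1,y_2$ of degree $2s$. The space $R$ consists of two further copies $\{p_e\}$ and $\{q_e\}$ of $E$ in degree $c-1$, and a generator $w$ of degree $a+c-2$. Set $d(P)=0$ and
\begin{gather*}
dp_e=[x_2,u_e]-[x_1,u_{te}],\qquad dq_e=[x_2,v_e]-[x_1,v_{te}],\\
dw=[x_1,y_1]+[x_2,y_2]+[[x_1,u_1],v_1].
\end{gather*}

\begin{prop}
\label{prop:second}
The coalgebra $W(a,c)$ is formal over $\Q$, but not over $\R$.
\end{prop}

\begin{proof}
Embed $E$ in $\R$. Define $\alpha,\beta\in V_\R$ by $\alpha(u_e)=\beta(v_e)=e$, and $\xi\in V_\R$ by $\xi(x_1)=1$ and $\xi(x_2)=t$, each being zero on the other generators. Then $m_2(\alpha\xi)=m_2(\xi\beta)=0$. Moreover, $\alpha$ and $\beta$ vanish on the letters occurring in $d_2w$. Hence $w\otimes\alpha\xi\beta$ is a cycle. The value of $\kappa$ on it is the coefficient of $u_1x_1v_1$ in $d_3w$, which is $\pm1$.

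Now take $K=\Q$. Let $t_1=t\otimes1$ and $t_2=1\otimes t$ act on $E\otimes E$, put $\varepsilon=(-1)^{s|x_1|}$, and define
\[
\Psi(e\otimes f)=[p_e,v_f]+(-1)^s\varepsilon\,[u_e,q_f],\qquad \Gamma(e\otimes f)=[[x_1,u_e],v_f].
\]
The Jacobi identity, $[x_j,[u_e,v_f]]=[[x_j,u_e],v_f]+\varepsilon[u_e,[x_j,v_f]]$, gives
\begin{equation}
\label{eq:jacobi}
[x_2,\Phi(\vartheta)]-[x_1,\Phi(t_2\vartheta)]-d\Psi(\vartheta)=\Gamma\big((t_1-t_2)\vartheta\big)
\end{equation}
for all $\vartheta\in E\otimes E$.

Let $\Theta=(E^\vee\otimes E^\vee)^*$. It contains $E\otimes E$, and $t_1,t_2$ extend to it by transposing twice. For each word $x$ in $V_\Q$, the form $\langle x,\Phi(-)\rangle$ has finite rank. So the formula $\Phi(\vartheta)(x)=\vartheta(\langle x,\Phi(-)\rangle)$ extends $\Phi$ to a map $\Theta\to\tT$, and the same goes for $\Psi$ and $\Gamma$. When paired with a word, \eqref{eq:jacobi} becomes an identity between forms of finite rank. It therefore holds for all $\vartheta\in\Theta$, as does $d\Phi(\vartheta)=0$.

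A form with $\varphi(te,f)=\varphi(e,tf)$ for all $e,f$ satisfies the same identity with $t$ replaced by any polynomial in $t$, and hence by any rational function. By Lemma \ref{lem:rank}, $t_1-t_2$ is injective on $E^\vee\otimes E^\vee$, and so it is surjective on $\Theta$. Choose $\vartheta\in\Theta$ with $(t_1-t_2)\vartheta=1\otimes1$, and set
\[
Dy_1=-\Phi(t_2\vartheta),\qquad Dy_2=\Phi(\vartheta),\qquad Dw=\Psi(\vartheta),
\]
with $D=0$ on the other generators. By \eqref{eq:jacobi}, $(Dd-dD)w=\Gamma(1\otimes1)=d_3w$. On all other generators, both sides of \eqref{eq:D} are zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, part \eqref{main2}]
If condition (a) of Definition \ref{def:adm} fails for $a<c$, take $W=W(a,c)$. This is concentrated in degrees at most $a+c-2\le i$, and it is infinite-dimensional only in degrees $a-1$ and $c-1$. If condition (b) fails for $a$, take $W=W(\Q(t),a-1,2a-1)$. This is concentrated in degrees at most $2a-1\le i$, and it is infinite-dimensional only in degrees $a-1$ and $2a-1$.

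In both cases $W=W_{\le i}$ has countable dimension, and it is formal over $\Q$ but not over $\R$, by Propositions \ref{prop:second} and \ref{prop:first}. By Proposition \ref{prop:realize} and Remark \ref{rem:open}, it is a model for a connected open subset $X$ of a Euclidean space. We have $b_j(X)=\dim W_{j-1}<\infty$ for all positive $j\notin S$. By Proposition \ref{prop:model}, $X$ is formal over $\Q$ and is not $i$-formal over $\R$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Co} Y.~Cornulier, \emph{Gradings on Lie algebras, systolic growth, and cohopfian properties of nilpotent groups}, Bull. Soc. Math. France \textbf{144} (2016), 693--744.

\bibitem{FOS} E.~Dror Farjoun, K.~Orr, and S.~Shelah, \emph{Bousfield localization as an algebraic closure of groups}, Israel J. Math. \textbf{66} (1989), 143--153.

\bibitem{Em1} C.~Emprin, \emph{Kaledin classes and formality criteria}, arXiv:2404.17529.

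\bibitem{Em2} C.~Emprin, \emph{Formality transmission}, arXiv:2610.39767.

\bibitem{FHT} Y.~F\'elix, S.~Halperin, and J.-C.~Thomas, \emph{Rational homotopy theory}, Grad. Texts in Math., vol.~205, Springer, New York, 2001.

\bibitem{Gu} V.~K.~A.~M.~Gugenheim, \emph{On a perturbation theory for the homology of the loop-space}, J. Pure Appl. Algebra \textbf{25} (1982), 197--205.

\bibitem{HS} S.~Halperin and J.~Stasheff, \emph{Obstructions to homotopy equivalences}, Adv. in Math. \textbf{32} (1979), 233--279.

\bibitem{Ka} D.~Kaledin, \emph{Some remarks on formality in families}, Mosc. Math. J. \textbf{7} (2007), 643--652.

\bibitem{LV} J.-L.~Loday and B.~Vallette, \emph{Algebraic operads}, Grundlehren Math. Wiss., vol.~346, Springer, Heidelberg, 2012.

\bibitem{Lu} V.~A.~Lunts, \emph{Formality of DG algebras (after Kaledin)}, J. Algebra \textbf{323} (2010), 878--898.

\bibitem{Ma} A.~D.~M\u{a}cinic, \emph{Cohomology rings and formality properties of nilpotent groups}, J. Pure Appl. Algebra \textbf{214} (2010), 1818--1826.

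\bibitem{MSZ} A.~Milivojevi\'c, J.~Stelzig, and L.~Zoller, \emph{Formality is preserved under domination}, arXiv:2306.12364.

\bibitem{NM} J.~Neisendorfer and T.~Miller, \emph{Formal and coformal spaces}, Illinois J. Math. \textbf{22} (1978), 565--580.

\bibitem{Q68} D.~Quillen, \emph{On the associated graded ring of a group ring}, J. Algebra \textbf{10} (1968), 411--418.

\bibitem{Q69} D.~Quillen, \emph{Rational homotopy theory}, Ann. of Math. (2) \textbf{90} (1969), 205--295.

\bibitem{RZ} M.~Rivera and M.~Zeinalian, \emph{Cubical rigidification, the cobar construction and the based loop space}, Algebr. Geom. Topol. \textbf{18} (2018), 3789--3820.

\bibitem{Sa} B.~Saleh, \emph{Noncommutative formality implies commutative and Lie formality}, Algebr. Geom. Topol. \textbf{17} (2017), 2523--2542.

\bibitem{Sam} H.~Samelson, \emph{A connection between the Whitehead and the Pontryagin product}, Amer. J. Math. \textbf{75} (1953), 744--752.

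\bibitem{SW} A.~I.~Suciu and H.~Wang, \emph{Formality properties of finitely generated groups and Lie algebras}, Forum Math. \textbf{31} (2019), 867--905; arXiv:1504.08294.

\bibitem{Su} D.~Sullivan, \emph{Infinitesimal computations in topology}, Inst. Hautes \'Etudes Sci. Publ. Math. \textbf{47} (1977), 269--331.

\bibitem{Sw} M.~E.~Sweedler, \emph{Hopf algebras}, W.~A.~Benjamin, New York, 1969.

\bibitem{Wh} J.~H.~C.~Whitehead, \emph{Combinatorial homotopy.~I}, Bull. Amer. Math. Soc. \textbf{55} (1949), 213--245.

\end{thebibliography}

\end{document}
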